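\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Generating random graphs in biased Maker-Breaker games by random replies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\gnp}{\mathbb{G}}
\newcommand{\Bin}{\textup{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Krivelevich and Naves proved that if a $p$-random subgraph of a
graph $G$ has a monotone property in a locally resilient way, and its
expected degrees are at least logarithmic, then Maker can achieve this
property on $E(G)$ against a bias of order $1/p$. We give a short proof of
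their theorem, with the same constants. Maker secretly samples the random
subgraph, and in each round he takes one of its edges at a random endpoint
of a random edge from Breaker's last move. No auxiliary game is needed, and
the analysis is one exponential moment estimate at a single vertex.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $\mc P$ be a monotone increasing graph property.
The $(1:b)$ \emph{Maker-Breaker game} $\mc P(G)$ is played in rounds. In
each round Breaker claims $b$ free edges of $G$ (all of them, if fewer are
left), and then Maker claims one free edge, if there is any. Play continues
until no edge is free, and Maker wins if the spanning subgraph formed by his
edges has $\mc P$. The number $b$ is the \emph{bias}. We let Breaker start,
since a win for Maker as second player implies a win as first player.

The largest bias that Maker can overcome is often predicted by a random
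graph of density about $1/b$. This phenomenon was discovered by Chv\'atal
and Erd\H{o}s \cite{CE}. The prediction is asymptotically exact for the
connectivity game on $K_n$, by a theorem of Gebauer and Szab\'o \cite{GS},
and for the Hamiltonicity game, by a theorem of Krivelevich \cite{Kri}.
Bednarska and \L uczak \cite{BL} brought random graphs into the strategy
itself. They let Maker play uniformly at random, so that he obtains most of
the edges of a random graph, and they showed that this is optimal up to a
constant factor when his goal is a copy of a fixed graph.

For spanning structures Maker needs more, namely most of the edges of a
random graph \emph{at every vertex}. The matching notion for random graphs
is local resilience, whose systematic study began with Sudakov and Vu
\cite{SV}. As usual, we assume that edgeless graphs do not have $\mc P$.

\begin{definition}\label{def:local}
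The \emph{local resilience} of a graph $R$ with respect to $\mc P$ is the
least $r\in[0,1]$ for which there is a subgraph $H\subseteq R$ such that
$d_H(v)\le r\,d_R(v)$ for all $v$ and $R-H$ does not have $\mc P$.
\end{definition}

Write $\gnp(G,p)$ for the random spanning subgraph of $G$ in which the edges
of $G$ appear independently, each with probability $p$.

\begin{definition}\label{def:resilient}
Let $G=G_n$ be a sequence of $n$-vertex graphs and let $p=p(n)$. The
property $\mc P$ is \emph{$(G,p,\eps)$-resilient} if, with probability
$1-o(1)$, the local resilience of $R\sim\gnp(G,p)$ with respect to $\mc P$
is at least $\eps$.
\end{definition}

The purpose of this paper is to give a simple proof of the main theorem of
Ferber, Krivelevich and Naves \cite{FKN}.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le 1$. Let $G=G_n$ be a graph on $n$ vertices and let
$0<p=p(n)<1$. Assume that
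\begin{enumerate}[$(i)$]
\item $\delta(G)\ge \frac{10\ln n}{\eps p}$, and
\item $\mc P$ is monotone increasing and $(G,p,\eps)$-resilient.
\end{enumerate}
Then, for all sufficiently large $n$, Maker wins the
$(1:\lfloor\frac{\eps}{20p}\rfloor)$ game $\mc P(G)$.
\end{theorem}

In \cite{FKN} the theorem is stated for $\eps\le 1/100$. There it is
combined with resilience results for random graphs to treat the
Hamiltonicity game, the pancyclicity game and a spanning tree universality
game.

The original proof lets Maker expose a random graph during the game, always
at the vertex that is most in danger. Danger is measured in a simulated
variant of the box game of \cite{CE}, which is analysed by the averaging
argument of \cite{GS}. The strategy has two stages and keeps track of two
kinds of failed moves. Allen, B\"ottcher, Kohayakawa, Naves and Person
\cite{ABKNP} gave another argument on $K_n$, with smaller constants in the
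bias, which for $p\gg n^{-1/2}$ also controls the edges inside
neighbourhoods. They replace the box game by a three-player balancing game
and analyse it with Beck's potential function \cite{Beck}. The method of
\cite{FKN} has been adapted to Walker-Breaker games \cite{CGM}, and both
auxiliary games remain in use; see, for example, \cite{BBCMMS}. In all the
arguments of this kind that we know, Maker decides where to play by
comparing scores accumulated over the whole game.

Our observation is that no such comparison is needed. Maker samples
$R\sim\gnp(G,p)$ in secret. After each move of Breaker he picks a random
endpoint of a random edge of that move, and takes an edge of $R$ there. An
edge that Breaker claims at $v$ lies in $R$ with probability at most $p$,
and it sends Maker to $v$ with probability at least
$\frac1{2b}\ge\frac{10p}{\eps}$. So, as long as $R$ has free edges at $v$,
Maker collects them at least $10/\eps$ times as fast as Breaker in
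expectation, whatever happens elsewhere. Claim~\ref{claim:moment} makes this
precise.

Several ingredients are borrowed. The plan of claiming most of a hidden
random graph, whose edges are exposed only when needed, comes from
\cite{BL,FKN}. The random variable in Claim~\ref{claim:moment} has the shape
of one term of Beck's potential, although Maker never looks at it. The reply
rule is a randomised pairing strategy. Randomised rules for balancing boxes
are studied in the literature on cup games \cite{DR,BFK}, and we claim no
novelty for the bare idea of serving a box with probability proportional to
what the opponent has just put into it. Our contribution is to use such a
rule to compare the two players' shares of $R$ directly, which eliminates
the auxiliary game together with its analysis.

Section~\ref{sec:aux} records two standard facts, and Section~\ref{sec:main}
contains the whole proof of Theorem~\ref{thm:main}. In
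Section~\ref{sec:applications} we apply the same argument to other boards
and to larger biases.

\subsection{Notation}

We write $d_G(v)$ for the degree of $v$ in $G$, $\delta(G)$ for the minimum
degree and $e(G)$ for the number of edges. For $H\subseteq R$, the graph
$R-H$ is obtained from $R$ by deleting the edges of $H$. An edge is
\emph{free} if neither player has claimed it. Asymptotic notation refers to
$n\to\infty$, and we always assume $n\ge2$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Binomial distribution bounds}

We need one case of Chernoff's inequality (see \cite[Appendix~A]{AS}).

\begin{lemma}\label{lem:chernoff}
A binomial random variable $X$ with mean $\mu$ satisfies
$\Prob[X<\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\subsection{Random strategies}\label{sec:random}

The game $\mc P(G)$ is finite, has perfect information and cannot end in a
draw, so one of the players has a deterministic winning strategy. To prove
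that this player is Maker, it is therefore enough to fix an arbitrary
deterministic strategy of Breaker and to show that some random way of
playing beats it with positive probability. This reduction is standard; see
\cite{Spe,BL}.

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\lfloor\frac{\eps}{20p}\rfloor$. If $b=0$ then Maker gets all of $G$,
which has $\mc P$ by $(ii)$, so assume $b\ge1$. Fix a deterministic strategy
of Breaker and an ordering of $E(G)$.

\medskip
\noindent\textbf{Maker's strategy.} Before the game, sample
$R\sim\gnp(G,p)$ and colour its edges \emph{red}. After each move of
Breaker, do the following.
\begin{enumerate}[$(a)$]
\item Choose one of the edges that Breaker has just claimed, and then one of
its endpoints $v$, uniformly and with fresh randomness. We say that $v$ is
\emph{called}.
\item Inspect the free edges at $v$ in order until a red one is found, and
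claim it. If none is red, declare $v$ \emph{exhausted} and claim the first
free edge of $G$, if there is any.
\end{enumerate}

Let $H$ consist of the red edges that Breaker owns at the end of the game.
Every edge is eventually claimed, so Maker's graph contains $R-H$. We show
that $H$ is likely to be sparse at every vertex.

\begin{claim}\label{claim:moment}
For every vertex $v$, the random variable
\[
  Z=2^{d_H(v)}\left(1-\frac{\eps}{10}\right)^{d_R(v)+1}
\]
satisfies $\Exp Z\le1$.
\end{claim}

\begin{proof}
Say that a round is \emph{live} if $v$ was not declared exhausted in an
earlier round. For a live round $t$, let $x_t$ be the number of edges at $v$
that Breaker claims in it, let $Y_t$ be the number of red ones among these,
and let $I_t$ be the indicator that $v$ is called in it. For all other
$t\le e(G)$, put $x_t=Y_t=I_t=0$. An exhausted vertex has no free red edges,
and every call of $v$ in a live round, except possibly the last such call,
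gives Maker a red edge at $v$. Hence
\begin{equation}\label{eq:count}
  \sum_t Y_t=d_H(v)
  \qquad\text{and}\qquad
  \sum_t I_t\le d_{R-H}(v)+1\le d_R(v)+1 .
\end{equation}
Thus $Z\le\prod_t W_t$, where $W_t=2^{Y_t}(1-\eps/10)^{I_t}$.

Condition on the \emph{history} before round $t$: all earlier moves and
calls, and the colours of the edges that Maker has inspected or Breaker has
claimed. Whether a given history occurs does not depend on the colours of
the other edges, so these edges are still red independently with probability
$p$. The history determines $W_1,\dots,W_{t-1}$, whether round $t$ is live,
and Breaker's move in round $t$.

Suppose that round $t$ is live. A free edge that has been inspected is not
red, since otherwise Maker would have claimed it. So $Y_t\sim\Bin(x,p)$ for
some $x\le x_t$. Independently of $Y_t$, the vertex $v$ is called with
probability at least $x_t/(2b)$. As $p\le\eps/(20b)$, we get
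\begin{equation}\label{eq:round}
  \Exp[W_t\mid\text{history}]
  \le(1+p)^{x_t}\left(1-\frac{\eps}{10}\cdot\frac{x_t}{2b}\right)
  \le\exp\left(px_t-\frac{\eps x_t}{20b}\right)\le1 .
\end{equation}
If round $t$ is not live, then $W_t=1$. By induction on $t$ we have
$\Exp[W_1\cdots W_t]\le1$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:tail}
For every vertex $v$ we have
$\Prob[d_H(v)\ge\eps\, d_R(v)]\le 2n^{-5/4}$.
\end{claim}

\begin{proof}
The degree $d=d_R(v)$ is binomial, with mean at least $10\eps^{-1}\ln n$ by
$(i)$. By Lemma~\ref{lem:chernoff}, the probability that
$d<5\eps^{-1}\ln n$ is at most $n^{-5/4}$. If instead
$d\ge5\eps^{-1}\ln n$ and $d_H(v)\ge\eps d$, then the inequalities
$1-\eps/10\ge e^{-\eps/9}$ and $d+1\le2d$ give
\[
  Z\ge 2^{\eps d}e^{-2\eps d/9}\ge e^{2\eps d/5}\ge n^2 .
\]
By Claim~\ref{claim:moment} and Markov's inequality, this has probability at
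most $n^{-2}$.
\end{proof}

By the union bound, with probability at least $1-2n^{-1/4}$ we have
$d_H(v)<\eps\,d_R(v)$ for all $v$. By $(ii)$, with probability $1-o(1)$ the
local resilience of $R$ is at least $\eps$. Neither bound depends on
Breaker's strategy. When both events occur, $R-H$ has $\mc P$, and hence so
does Maker's graph. For large $n$ this happens with positive probability,
which proves the theorem by Section~\ref{sec:random}.
\end{proof}

\section{Applications}\label{sec:applications}

The applications in \cite{FKN} use only the statement of
Theorem~\ref{thm:main}, so we do not repeat them. We give instead two
consequences of the proof. The first concerns the game played on the
elements of an arbitrary finite set.

\begin{theorem}\label{thm:sets}
Let $0<\eps\le1$, $0<p<1$ and $n\ge2$. Let $A_1,\dots,A_N$ be finite sets,
each of size at least $\frac{10\ln n}{\eps p}$, such that no element lies in
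more than $k$ of them, and let $1\le b\le\frac{\eps}{10kp}$. Let $R$ contain
each element of $X=\bigcup_i A_i$ independently with probability $p$.
Against any deterministic strategy of Breaker in the $(1:b)$ game on $X$,
Maker can play, using $R$, so that with probability at least $1-2Nn^{-5/4}$
Breaker gets fewer than $\eps|R\cap A_i|$ elements of $R\cap A_i$ for every
$i$.
\end{theorem}

\begin{proof}
In step $(a)$, Maker chooses a uniformly random element of Breaker's last
move and calls a uniformly random index $i$ such that $A_i$ contains it. In
step $(b)$ he inspects the free elements of $A_i$. If Breaker has just
claimed $x$ elements of $A_i$, then $i$ is called with probability at least
$x/(kb)$. Since $p\le\eps/(10kb)$, inequality \eqref{eq:round} holds with
$k$ in place of the factor $2$ in $2b$. The proofs of
Claims~\ref{claim:moment} and~\ref{claim:tail} now apply to each $A_i$, in
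the role of the set of edges at $v$, and a union bound finishes the proof.
\end{proof}

Taking the $2n$ out-stars and in-stars of a directed graph, with $k=2$,
recovers the directed version of Theorem~\ref{thm:main} from \cite{FKN}.
Taking the $n$ stars of a $k$-uniform hypergraph gives a hypergraph version
with bias $\lfloor\frac{\eps}{10kp}\rfloor$.

The second consequence is that the same strategy withstands a larger bias if
the minimum degree is larger by a constant factor.

\begin{theorem}\label{thm:larger}
For all constants $0<\eps,\gamma<1$ there is a constant $C$ such that
Theorem~\ref{thm:main} holds with $(i)$ replaced by
$\delta(G)\ge\frac{C\ln n}{p}$ and with the bias replaced by
$b=\big\lfloor\frac{(1-\gamma)\eps}{2(1-\eps)p}\big\rfloor$.
\end{theorem}

\begin{proof}
We may again assume $b\ge1$. Put $\theta=(1-\gamma)\eps/(1-\eps)$, so that
$2bp\le\theta$. The function
$f(\lambda)=(1+\lambda)^{\eps}(1-\theta\lambda)^{1-\eps}$ satisfies $f(0)=1$
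and $f'(0)=\gamma\eps>0$. Fix $0<\lambda\le\frac1{2\theta}$ with
$f(\lambda)>1$, and let $C=\max\{10,\,4/\ln f(\lambda)\}$.

Repeat the proof of Claim~\ref{claim:moment} with
$W_t=(1+\lambda)^{Y_t}(1-\theta\lambda)^{I_t}$. The bound in
\eqref{eq:round} becomes
$\exp\big(\lambda x_t(p-\frac{\theta}{2b})\big)\le1$. By \eqref{eq:count},
the random variable
\[
  Z'=(1+\lambda)^{d_H(v)}(1-\theta\lambda)^{d_{R-H}(v)+1}
\]
therefore has expectation at most $1$. If $d_R(v)\ge\frac C2\ln n$ and
$d_H(v)\ge\eps\,d_R(v)$, then
$Z'\ge\frac12f(\lambda)^{d_R(v)}\ge\frac12n^2$. Lemma~\ref{lem:chernoff} and
Markov's inequality give
$\Prob[d_H(v)\ge\eps\,d_R(v)]\le n^{-5/4}+2n^{-2}$, and we conclude as in
Section~\ref{sec:main}.
\end{proof}

\end{document}
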